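# The sharp trade-off between the constants in rough isometries of Poisson processes on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rough isometry may distort distances by a factor $M$ and by an additive error $D$. Peled showed that the first $n$ points of a Bernoulli percolation on $\mathbb N$ are, with high probability, rough isometric to an initial segment of an independent copy with constants of order $\sqrt{\log n}$. Basu and Sly showed that sufficiently large absolute constants suffice. We determine how $M$ and $D$ trade off: the least additive error compatible with $M=1+\varepsilon$ is $3\log_2(1/\varepsilon)+O(1)$. For Poisson processes of unit intensity, this says that the critical multiplicative constant is $1+\Theta(e^{-D/3})$. Above the threshold we construct a monotone rooted rough isometry of the whole half-line. Its failure probability is $\varepsilon^{-2}2^{-D}$ up to a power of $D$, and this is optimal.

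## 1. Introduction

Rough isometries, or quasi-isometries, are the maps under which a metric space looks unchanged from far away. They go back to Gromov [7] and Kanai [8]. Such a map is allowed two kinds of error: it may stretch distances by a bounded factor, and it may change them by a bounded amount.

**Definition 1.1.** A map $T:X\to Y$ between metric spaces is a *rough isometry with constants* $(M,D,R)$ if
$$
M^{-1}d(x,x')-D\le d(T(x),T(x'))\le M\,d(x,x')+D\qquad(x,x'\in X)\tag{1.1}
$$
and every point of $Y$ is within distance $R$ of $T(X)$.

Following a question of Abért, Szegedy conjectured that two independent Poisson processes on the line are almost surely rough isometric, and Benjamini asked which constants can be achieved. Peled [10] reduced these questions to Bernoulli percolation on $\mathbb N$ and obtained constants of order $\sqrt{\log n}$ for the first $n$ points. Basu and Sly [2] then proved the conjecture, with large unspecified constants; they also report an independent solution by Sidoravicius. Later work has treated Lipschitz embeddings of random fields [1], random subsets of products of trees [9], and bijections with no additive error [3].

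In this article we find, up to an absolute additive constant, the least $D$ that is possible when $M=1+\varepsilon$. The threshold is $2^{-D}\asymp\varepsilon^3$, and the three factors of $\varepsilon$ have different sources. A gap of length $D+t$ in the target must face a gap of length at least $t/M$ in the domain, and finding one requires a shift of about $2^{t/M}$. A shift by $\Delta$ can only be made over a distance $\Delta/\varepsilon$. About $1/\varepsilon$ values of $t$ contribute equally. Finally, two gaps obstruct each other over about $1/\varepsilon$ dyadic scales of distance.

Our construction builds on earlier ideas. Grouping long gaps and searching for a matching pattern is due to Peled [10]. Our clusters, holes and clean points descend from the walls, holes and clean points of Gács [5, 6], including his compound and emerging walls. Recursive tail bounds for the difficulty of a block are the method of Basu and Sly [2]. The quadratic recursion that we arrive at resembles the depinning model of Derrida and Retaux [4]. The task here is to run such a scheme while losing only a constant factor in $2^{-D}$, and to prove a matching lower bound. No result of these papers is needed in the proofs.

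Section 2 states the results. Section 3 reduces the existence statements to a theorem about matchings of intervals. Section 4 proves the lower bounds, and Section 5 contains the main construction.

## 2. Versions of the problem and main result

A *percolation on $\mathbb Z$* contains each integer independently with probability $\frac12$. A *rooted percolation* contains $0$, and contains each positive integer independently with probability $\frac12$. A map $T$ is *rooted* if $T(0)=0$, and *increasing* if $x\le y$ implies $T(x)\le T(y)$. We write $A(n)$ for the first $n$ points of $A$. Logarithms are to base $2$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

The main theorem of [10] states that, for independent rooted percolations $A,B$ and large $n$, there is a rooted rough isometry from $A(n)$ to an initial segment of $B$ with constants $(30\sqrt{\log n},\frac12,10\sqrt{\log n})$, with probability at least $1-2^{-8\sqrt{\log n}}$. By [2], large fixed constants work for the infinite sets with positive probability. This leaves the following question.

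**Question.** Given $M>1$, how small can $D$ be, and how likely is it that no rooted rough isometry exists?

**Theorem 2.1.** *There is an absolute constant $C$ with the following property. Let $A,B$ be independent rooted percolations, $0<\varepsilon\le1$ and $D\ge0$.*

*(i) If $D\ge3\log(1/\varepsilon)+C$, then with probability at least $1-CD^4\varepsilon^{-2}2^{-D}\ge\frac12$ there is an increasing rooted rough isometry from $A$ to $B$ with constants*
$$\bigl(1+\varepsilon,\ D,\ (1+\varepsilon)D+C\log(2/\varepsilon)\bigr).$$

*(ii) If $D\le3\log(1/\varepsilon)-C$, then almost surely no map from $A$ to $B$ satisfies (1.1) with $M=1+\varepsilon$. The same holds for percolations on $\mathbb Z$.*

*(iii) In the range of (i), with probability at least $C^{-1}D^{-2}\varepsilon^{-2}2^{-D}$ no rooted map from $A$ to $B$ satisfies (1.1) with $M=1+\varepsilon$.*

Parts (ii) and (iii) assume neither monotonicity nor any bound on $R$. In the normalization of [10], part (i) gives the following.

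**Corollary 2.2.** *For all large $t$, with probability at least $1-t^C2^{-t}$ there is an increasing rooted rough isometry from $A$ to $B$ with constants $(2t,\frac12,t)$.*

An increasing rough isometry maps every $A(n)$ to an initial segment of $B$ with the same constants. So the choice $t=10\sqrt{\log n}$ contains Peled's theorem, with one map serving for the whole half-line.

For two random sets, let $M_c(D)$ be the infimum of those $M\ge1$ for which, for some $R$, they are almost surely rough isometric with constants $(M,D,R)$.

**Corollary 2.3.** *For all large $D$, independent percolations on $\mathbb Z$ satisfy*
$$c\,2^{-D/3}\le M_c(D)-1\le C\,2^{-D/3}.$$
*Independent Poisson processes of unit intensity on $\mathbb R$ satisfy the same bounds with $e^{-D/3}$ in place of $2^{-D/3}$.*

**Remark.** Benjamini's finite version of the problem, with $A(n)$ in place of $A$, has the same threshold whenever $\varepsilon\ge C\log\log n/\log n$; see the end of Section 4. We do not determine the finite threshold for smaller $\varepsilon$, nor the least possible $R$.

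## 3. Monotone rough isometries and matchings

Let $N$ be a power of $4$, let $u$ be a positive integer, and put
$$h_B=\tfrac32\log N+u,\qquad h_A=h_B+500\log N.$$

**Definition 3.1.** A *matching* of a pair of intervals $(I_A,I_B)$ is an increasing $(1+3/N)$-bi-Lipschitz bijection $f:I_A\to I_B$ such that
$$\operatorname{dist}(f(x),B)\le h_B\quad(x\in A\cap I_A),\qquad \operatorname{dist}(f^{-1}(y),A)\le h_A\quad(y\in B\cap I_B).$$
A pair is *matchable* if it has a matching.

Matchings of consecutive pairs of intervals can be concatenated. The following theorem is proved in Section 5.

**Theorem 3.2.** *There are absolute constants $N_0,u_0$ such that the following holds for $N\ge N_0$, $u\ge u_0$ and every $n$. Conditionally on $0,n\in A\cap B$, the pair $([0,n],[0,n])$ is matchable with probability at least $1-Ch_Au^34^{-u}/N$.*

*Proof of Theorem 2.1(i).* Let $N$ be the least power of $4$ that is at least $\max(N_0,3/\varepsilon)$, and choose $u$ so that $h_B=\lfloor D/2\rfloor$. Then $u\ge u_0$, and the error probability in Theorem 3.2 is at most $CD^4\varepsilon^{-2}2^{-D}$.

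The event that $[0,t]$ can be matched with some $[0,t']$ depends on finitely many sites. For large $n$ it is therefore independent of $\{n\in A\cap B\}$, so it obeys the same bound. These events decrease in $t$. On their intersection, the Arzelà–Ascoli theorem gives a matching $f$ of $[0,\infty)$ with itself.

Let $T(x)$ be the smallest point of $B$ nearest to $f(x)$. Then $T$ is rooted and increasing, and $|T-f|\le h_B$ on $A$. Hence $T$ has constants $(1+\varepsilon,\,2h_B,\,(1+\varepsilon)h_A+h_B)$. ∎

*Proof of Corollary 2.2.* Take $\varepsilon=1/t$ and $D=t-C'\log t$, with $C'$ large enough that the third constant in (i) is at most $t$. Then $(1+\varepsilon)D\le t$. For $d\ge1$ we have $(1+\varepsilon)d+D\le2td$. The required lower bound $d/(2t)-\frac12$ is trivial for $d\le t$, and for $d>t$ it follows from $d/(1+\varepsilon)-D\ge(d-t)/(2t)$. ∎

*Proof of Corollary 2.3.* For percolations, the lower bound is Theorem 2.1(ii). In the range of (i), with positive probability $0\in A\cap B$ and both half-lines can be matched. Concatenating the two matchings and defining $T$ as above gives a rough isometry. Its existence is a translation invariant event, so by ergodicity it has probability one.

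For a Poisson process, the indices $i$ of the occupied cells $[i\ln2,(i+1)\ln2)$ form a percolation on $\mathbb Z$. The process and $\ln 2$ times this percolation are rough isometric in both directions with constants $(1,\ln2,\ln2)$. Composing with these maps preserves $M\le2$ and changes $D$ by a bounded amount. ∎

## 4. Proof of the lower bounds

A *gap* of a set is a closed interval between two consecutive points. Let $A$ be a rooted percolation, and let $B$ be a percolation on $\mathbb Z$ conditioned to contain $0$. Suppose that $T:A\to B$ is rooted, is unbounded above, and satisfies (1.1) with $M=1+\varepsilon\le2$.

For a gap $[y,y+L]$ of $B$ with $y\ge0$, its *crossing gap* is the first gap $[a,a+g]$ of $A$ with $T(a+g)>y$. Then $T(a+g)\ge y+L$ and $y-2g-D\le T(a)\le y$. By (1.1), two points whose images are at distance $z$ are themselves at a distance within $\varepsilon z+2D$ of $z$. Therefore
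$$g\ge(L-D)/M,\qquad |a-y|\le\varepsilon y+4(g+D).\tag{4.1}$$
If a gap starting at $y'>y$ has crossing gap $[a',a'+g']$, then $a'\ge a$ and, in the same way,
$$|(a'-a)-(y'-y)|\le\varepsilon(y'-y)+4(g+g'+D).\tag{4.2}$$

*Proof of Theorem 2.1(ii).* A map satisfying (1.1) is unbounded on every half-line of $A$. By translation, reflection and a countable union, it suffices to show that a map $T$ as above almost surely does not exist. Increasing $\varepsilon$ and $D$ slightly, we may assume that $D$ and $N=1/\varepsilon$ are integers, and that $2^{-D}N^3$ exceeds a large constant.

Call a gap of $B$ *big* if its length is at least $D+3N$. Fix $k$. A *pattern* $\pi$ consists of integers $t_1,\dots,t_k\in[3N,4N)$ and $d_1,\dots,d_{k-1}\in[2^N,2^{2N})$. It *occurs at* $y\ge1$ if, starting at $y$, there are $k$ successive big gaps of lengths $D+t_i$, separated by distances $d_i$. A stretch of length $d_i$ that starts at a point of $B$ ends at a point of $B$, and contains no big gap, with probability at least $\frac14$. So $\pi$ occurs at $y$ with probability
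$$P_\pi\ge4^{-k}\prod_i2^{-D-t_i}.$$

Suppose that $\pi$ occurs at some $y\le Y$, where $Y\ge N$. We bound the probability that $A$ contains suitable crossing gaps. Divide $1,\dots,k$ into runs of indices that share a crossing gap; there are at most $2^k$ ways to do so.

The crossing gap of a run of $r$ indices has length $g\ge G:=\sum(t_i-4)$, the sum being over the run. For $r=1$ this follows from (4.1), and for $r\ge2$ it follows from $2g+D\ge(r-1)2^N$. Given the lengths, the first crossing gap has at most $CY(1+g/N)$ possible positions. By (4.2), each later one has at most $C(d_i/N)(1+g/N)(1+g'/N)$ positions, where $d_i$ separates its run from the previous run. Prescribed distinct gaps are all present with probability at most $\prod2^{-g}$, and
$$\sum_{g\ge G}(1+g/N)^22^{-g}\le C^r2^{-G}.$$
Since every $d_i/N\ge1$, the conditional probability given $B$ that $T$ exists is at most $Y/W_\pi$, where
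$$W_\pi=C_0^{-k}\prod_{i\le k}2^{t_i}\prod_{i<k}\frac N{d_i}$$
and $C_0\ge1$ is absolute.

The sum of $1/d$ over $[2^N,2^{2N})$ is at least $N/2$. Hence
$$\sum_\pi P_\pi W_\pi\ge(4C_0)^{-k}(2^{-D}N)^k(N^2/2)^{k-1}\ge8^k/N^2.$$
Also $kN/2\le\log W_\pi\le4kN$. So for $k\ge5\log N$ there is a power of two $\nu$ such that the patterns with $\nu\le W_\pi<2\nu$ have total probability at least $4^k/\nu$.

Let $Z$ count the occurrences of these patterns at points of $[1,Y]$, where $Y=2^{-k}\nu$. Then $\mathbb EZ\ge2^k$. Occurrences with disjoint spans are independent, and each occurrence meets at most $2k+1$ occurrences. Thus $\operatorname{Var}Z\le(2k+1)\mathbb EZ$, and
$$\mathbb P(T\text{ exists})\le\mathbb P(Z=0)+Y/\nu\le(2k+2)2^{-k}.\tag{4.3}$$
Now let $k\to\infty$. ∎

*Proof of Theorem 2.1(iii).* We may take $D$ to be an integer. Let $C'$ be a large constant and $t_0=\lceil2\log(C'D)\rceil$. Consider gaps $[y,y+D+t]$ of $B$ with
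$$t_0\le t\le t_0+1/\varepsilon,\qquad 1\le y\le2^{t/M}/(C'\varepsilon).$$
Since $t-t/M\le t_0+1$, their expected number is at least $cD^{-2}\varepsilon^{-2}2^{-D}$. Two distinct gaps occur together with probability at most twice the product of their probabilities. By the second moment method, such a gap therefore exists with probability at least $cD^{-2}\varepsilon^{-2}2^{-D}$. Given one, (4.1) shows that $A$ has a possible crossing gap with probability at most
$$\sum_{g\ge t/M}(2\varepsilon y+8g+8D+1)2^{-g}\le\tfrac12.\qquad∎$$

**Remark.** The patterns counted in (4.3) lie in $[0,2^{4kN}]$. So (4.3) also applies to rooted maps from $A(n)$ to a rooted percolation, with $k=\lfloor\log n/(5N)\rfloor$, provided that $k\ge5\log N$. This gives the finite statement of Section 2.

## 5. The main construction

We now prove Theorem 3.2. Here $A,B$ are percolations on $\mathbb Z$, $X$ denotes either of them, and $X'$ denotes the other.

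The plan is to group the long gaps into *clusters*. A cluster of level $s$ must be placed opposite a *hole*, and holes occur about once in every $2^s$ sites. Each cluster has a *load*, which bounds the shift needed to reach a hole. An interval is *good* if its loads are sparse and it has enough holes for the other side. The clusters of $A$ are much rarer than those of $B$, which lets us resolve conflicts between the two sides at the expense of $A$.

We use a large power of two $K$, small constants $c_1$ and $\eta$, and a large constant $C_1$. They are absolute and are chosen in that order, before $N_0$ and $u_0$. Put
$$\bar s=1+s/N,\qquad Q(s)=C_1h_A\bar s^{\,3},\qquad V(s)=2^sQ(s),\qquad s_0=\lceil\log(Kh_A)\rceil,$$
$$\theta_B=\eta^4,\quad\Lambda_B=1,\qquad\theta_A=N^{-2},\quad\Lambda_A=N^{200}.$$

Intervals are closed and, unless the context requires otherwise, have integer endpoints. The length of $I$ is $|I|$. Two intervals *overlap* if their intersection has positive length. A *segment* of $X$ is an interval, possibly a single point, with both endpoints in $X$.

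### 5.1. Partitioning into clusters

Divide the nonnegative integers into *classes*. Each integer below $8N$ is a class by itself, and each $[2^i,2^{i+1})$ with $2^i\ge8N$ is cut into $4N$ equal classes. We always write a class as $\mathcal M=[a,a+m)$. Then $m$ is a power of two, and
$$d<8Nm,\qquad d-a\le a/(4N)\qquad(d\in\mathcal M).\tag{5.1}$$

The next three definitions form a single recursion on length.

**Definition 5.1.** An *$X$-type* $\tau$ has a *level* $s$, a *size* $k$ and a *width* $w$. It specifies which segments of $X$ are *clusters* of type $\tau$, and which segments of $X'$ are *holes* of type $\tau$. There are three kinds.

- A *gap type* is given by an integer $t\ge1$. Put $t'=\lceil tN/(N+1)\rceil$. A cluster is a gap of length $2h_X+t$. A hole is a segment $[y,y+2h_X+t']$ in which $[y+h_X,y+h_X+t']$ is a gap. Here $s=\max(s_0,t'+\log K)$, $k=1$ and $w=2^s$.

- A *block type* is given by a class $\mathcal M\ne\{0\}$. Clusters and holes are good segments with length in $\mathcal M$. Here $s=\max(s_0,\lceil\log(Ka)\rceil)$, $k=1$ and $w=2^s$.

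- A *compound type* is a triple $(\tau_1,\mathcal M,\tau_2)$, where $\tau_i$ is an $X$-type of level $s_i$ and size $k_i$. A cluster is the concatenation of a cluster of type $\tau_1$, a good segment with length in $\mathcal M$, and a cluster of type $\tau_2$. Holes are formed from holes in the same way. Here
$$k=k_1+k_2,\qquad w=\max(2^{s_1},2^{s_2},2^{s_1+s_2}/m),$$
and $s$ is the least positive integer with
$$2^s\ge K\max(a,\lambda w),\qquad\text{where }\lambda=1+k/\bar s^{\,2}.\tag{5.2}$$

A cluster $\Gamma$ always carries its type. Its *load* is $\|\Gamma\|=\Lambda_XV(s)$.

By induction, $k\le2^s$, and clusters and holes have length at most $2^s$. In particular $\|\Gamma\|\ge\max(|\Gamma|,100h_A)$. A type is a labelled binary tree with $k$ leaves. So the number of types of level $s$ and size $k$ is at most
$$(CNs)^{2k}\le\exp(Ckh_A\bar s),\tag{5.3}$$
with $C$ independent of $C_1$.

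**Definition 5.2.** Let $\tau$ have width $w$. To *pad* a hole is to adjoin at each end a good segment of $X'$ of length $w$. Call $\tau$ *split* if it is compound and $a\ge8w$. If $\tau$ is not split, a *site* for $\tau$ is a padded hole of type $\tau$. If $\tau$ is split, a site is the union of a padded hole of type $\tau_1$ and, to its right, a padded hole of type $\tau_2$, where the distance between the two holes lies in $\mathcal M$. All four pads have length $w$.

Consider a finite family of nonoverlapping clusters of $X$.

- A point is *$\beta$-clean* if, for every $t\ge0$, the members within distance $t$ of it have total load at most $\beta t/N$. Such a point lies in no member.
- An interval $J$ is *light* if the members overlapping it have total load at most $\eta^3|J|/N$.
- A *tower* in $J$ is a sequence of distinct members $\Gamma_1,\dots,\Gamma_{50}$ in the middle third of $J$ such that
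$$\|\Gamma_1\|\ge N^{-10}|J|,\qquad\|\Gamma_i\|\ge N^{-200}|J|,\qquad\operatorname{dist}(\Gamma_i,\Gamma_{i+1})\le N^{2.1}\|\Gamma_{i+1}\|.\tag{5.4}$$

**Definition 5.3.** A family of nonoverlapping clusters contained in $I$ is a *scheme* on $I$ if the following hold for all intervals $J\subseteq I$.

- **(S0)** Every real point of $I$ outside the members is within distance $h_X$ of $X$.
- **(S1)** The members meeting $J$, apart from one heaviest, have total load at most $\theta_X|J|/N$.
- **(S2)** If $J$ is light, then for each $X'$-type of level $s$ and width $w$ with $V(s)\le|J|$, the interval $J$ contains at least $c_1|J|/w$ disjoint sites.
- **(S3)** If $X=B$ and $J$ is light, there is no tower in $J$.

An interval is *fair* if it has a scheme for which its endpoints are $\eta$-clean. It is *good* if it is a segment and has a scheme for which its endpoints are $\eta^2$-clean.

Goodness of a segment refers only to shorter good segments, and depends only on the points of $X$ in that segment. A scheme restricts to a scheme on any subinterval whose endpoints are not interior to a member.

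Theorem 3.2 is immediate from the next two propositions.

**Proposition 5.4.** *For every $n$, $\ \mathbb P([0,n]\text{ is good}\mid0,n\in X)\ge1-Ch_Au^34^{-u}/N\ge\frac12$.*

**Proposition 5.5.** *A good segment of $A$ and a good segment of $B$ with lengths in the same class are matchable.*

Both proofs use the following maximal inequality.

**Lemma 5.6.** *Let $0<2\alpha\le\beta\le1$ and $|J|\ge1$. Suppose that, for all $t\ge0$, the members within distance $t$ of $J$ have total load at most $\alpha(|J|+t)/N$. Then at most $30(\alpha/\beta)|J|$ integers of $J$ are not $\beta$-clean.*

*Proof.* Cleanliness can only fail at a radius below $|J|$. So the relevant members have total load at most $2\alpha|J|/N$, and they contain at most $4\alpha|J|/N$ integers. Place the load of each of them at both of its endpoints. Every remaining unclean integer is the centre of an interval of some radius $t\ge1$ and mass greater than $\beta t/N$. Choose disjoint such intervals whose triples cover these integers. Their radii sum to at most $4(\alpha/\beta)|J|$, and each triple contains at most $7t$ integers. ∎

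We now describe a procedure that produces a scheme on a segment $[0,n]$. Start with the family of gaps longer than $2h_X$, which satisfies (S0). While some interval violates (S1), (S2) or (S3), take a shortest such interval $J$. Among intervals of equal length, prefer a violation of (S2) or (S3). Then perform one of two steps.

*Merging.* Suppose that $J$ violates only (S1). By minimality, $J$ runs from the right end of a member $\Gamma_1$ to the left end of a member $\Gamma_2$. All members inside $J$ have load less than $v=\min(\|\Gamma_1\|,\|\Gamma_2\|)$. Otherwise, remove from $J$ the interior of a heaviest one; the sums in (S1) for the two remaining intervals add up to the sum for $J$, so one of them violates (S1). Thus
$$v+\sum_{\Gamma\subset J}\|\Gamma\|>\theta_X|J|/N.\tag{5.5}$$
By the choice of $J$, the members inside it form a scheme on $J$. Applying (S1) to shorter intervals starting at either end shows that both ends are $\theta_X$-clean for this scheme. So $J$ is good. Replace all members meeting $J$ by the compound cluster $\Gamma_1\cup J\cup\Gamma_2$.

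*Wrapping.* Suppose that $J$ violates (S2) or (S3). Then $J$ is light and $|J|\ge V(s_0)$. Apply Lemma 5.6 to the members overlapping $J$. The first third of $J$ contains at least $|J|/5$ integers that are $(\eta^2/2)$-clean and at distance more than $h_A$ from its ends. By (S0), each is within $h_A$ of a point of $X$. That point is $\eta^2$-clean, because all loads exceed $h_A$.

So the first third contains at least $|J|/(15h_A)$ points of $X$ that are $\eta^2$-clean, and so does the last third. Choose one uniformly at random from each. The segment $S$ between them is good, by the minimality of $J$. Replace the members inside $S$ by the block cluster $S$, and say that $S$ is *selected*.

Wrapping increases the length covered by members. Merging does not decrease that length, and it reduces the number of members. So the procedure stops, and it stops at a scheme.

A given segment $S$ is a candidate for selection in at most one step. Indeed, after that step $S$ always overlaps a member of load at least $|S|/3$, so no interval of length at most $3|S|$ containing $S$ is light. Conditioning successively on the steps at which they are candidates, we obtain for distinct segments $S_i$
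$$\mathbb P(\text{all }S_i\text{ are selected}\mid X)\le\prod_i(15h_A/|S_i|)^2.\tag{5.6}$$

### 5.2. Properties of clusters

We first show that holes are common, and then that clusters are rare.

**Lemma 5.7.** *Let $\tau$ be an $X$-type of level $s$ and width $w$. Suppose that $\mathbb P([0,\ell]\text{ is good for }X'\mid0,\ell\in X')\ge\frac12$ for all $\ell\le2^s$.*

*(i) An interval of length $2^s$ contains a hole of type $\tau$ with probability at least $\frac12$. For compound $\tau$, length $K\max(a,w)$ suffices.*

*(ii) An interval of length $\ell\ge V(s)/3$ contains at least $3c_1\ell/w$ disjoint sites for $\tau$ with probability at least $1-e^{-c_1\ell/w}$.*

*Proof.* (i) For a gap type, a hole starts at a given place with probability $p=2^{-t'-3}$, and at two given places with probability at most $16p^2$. By the second moment method, one of $1/p$ consecutive places starts a hole with probability at least $1/17$. For a block type, $[y,y+a]$ is a hole with probability at least $\frac18$. In both cases, independent repetition proves the claim if $K$ is large.

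For a compound type we use induction. Assume $s_1\ge s_2$; otherwise read from right to left. Put $W=2^{s_1}$ and $m'=\min(m,2^{s_2})$. For a given $y$, let $b$ be the least right endpoint of a $\tau_1$-hole in $[y,y+W]$. Let $b'$ be the greatest left endpoint of a $\tau_2$-hole starting in $[b+a,b+a+m')$. Let $E_y$ be the event that both exist.

By induction and a union bound, a $\tau_2$-hole starts at one of $m'$ consecutive places with probability at least $m'2^{-s_2-1}$. Since $b$ is a stopping time,
$$\mathbb P(E_y)\ge m'2^{-s_2-2}=W/(4w).$$
The event that $b,b'$ take given values does not involve the integers strictly between them. Fix a property of the segment $[b,b']$ that has probability at least $1/16$ given its endpoints. Let $F_y$ be the event that $E_y$ occurs and this property holds. Then $\mathbb P(F_y)\ge\mathbb P(E_y)/16$.

The event $E_y$ depends only on $[y,y+3W]\cup[y+a,y+a+3W]$. So the events $E_{4Wj}$, $0\le j<\nu$, are independent if $\nu=1$ or $4W\nu\le a$. Bounding the second moment of $\sum\mathbf 1_{F_{4Wj}}$ by that of $\sum\mathbf 1_{E_{4Wj}}$ gives
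$$\mathbb P\Bigl(\bigcup_{j<\nu}F_{4Wj}\Bigr)\ge c\min(1,\nu W/w),\tag{5.7}$$
with $c$ independent of $K$. Take the property to be goodness, and take $\nu=\max(1,\lfloor a/(4W)\rfloor)$. The resulting hole lies in $[0,12\nu W]$. Independent repetition within an interval of length $K\max(a,w)$ proves (i).

(ii) Suppose that $\tau$ is not split. An interval of length $8Kw$ contains a hole with probability at least $\frac12$. The least right endpoint of such a hole is a stopping time, so it is followed by a pad with probability at least $\frac14$. Among the holes that have a right pad, take the greatest left endpoint. For the same reason it is preceded by a pad with probability at least $\frac14$. So an interval of length $(8K+2)w$ contains a site with probability at least $1/32$.

If $\tau$ is split, use (5.7) with $\nu=w/W$ and with the property that $[b,b']$ begins and ends with good segments of length $w$. Add the two outer pads as before. It follows that $[-w,5w]\cup[a-w,a+5w]$ contains a site with probability at least $c$. The translates of this set by $7wj$, $0\le j<\lfloor a/(7w)\rfloor$, are disjoint and fit in an interval of length $2a$.

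In both cases an interval of length $\ell$ contains at least $c\ell/w$ disjoint sets, each of which independently contains a site with probability at least $c$. Here $c$ depends only on $K$. Chernoff's bound gives (ii) for a suitable $c_1$. ∎

*Proof of Proposition 5.4.* We use induction on $n$, so Lemma 5.7 is available for levels $s$ with $2^s<n$. Condition on $0\in X$, and run the procedure if $n\in X$. Let $\chi(S,s,k)$ be the indicator that $S$ is at some time a member of level $s$ and size $k$. We divide the proof into five parts.

**1. A recursive bound.** For $k\ge2$, inequality (5.5) and the bound $e^x\le1+2x$ on $[0,1]$ give
$$\chi(S,s,k)\le\sum\chi(S_1,s_1,k_1)\chi(S_2,s_2,k_2)\,e^{1-\theta_Xd/(Nv)}\sum_{\mathcal F}\prod_{(S',s',k')\in\mathcal F}\frac{2\Lambda_XV(s')}v\,\chi(S',s',k').\tag{5.8}$$
The first sum is over the two end pieces of $S$, at distance $d$, with levels and sizes that produce $(s,k)$. Here $v=\Lambda_XV(\min(s_1,s_2))$. The second sum is over families of nonoverlapping labelled intervals between the end pieces, with levels below $\min(s_1,s_2)$.

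Call a segment $S$ *poor* if, for some $X'$-type of level $s'$ and width $w$ with $V(s')\le3|S|$, it contains fewer than $3c_1|S|/w$ disjoint sites. Then
$$\chi(S,s,1)\le\mathbf 1_{\{S\text{ is a gap cluster of level }s\}}+\mathbf 1_{\{S\text{ is selected}\}}\Bigl(\mathbf 1_{\{S\text{ is poor}\}}+\sum\prod_{i=1}^{50}\chi(S_i,s_i,k_i)\Bigr).\tag{5.9}$$
The second term is present only if $2^s/(2K)\le|S|<2^s$. The last sum is present only for $X=B$. It runs over nonoverlapping labelled intervals in $S$ that have loads at most $|S|$ and satisfy (5.4) with $|S|$ in place of $|J|$.

Substitute these inequalities into one another until no $\chi$ remains. This ends because levels decrease, and it yields a nonnegative combination of products. In each product, the gap events and poor events concern nonoverlapping segments, and the selection events concern distinct segments. Use (5.6), and then expose $X$ from left to right. The expectation of a product is at most the value obtained by two replacements: each selection indicator by $(15h_A/|S|)^2$, and each other indicator by its probability given that its left endpoint is in $X$.

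Hence $\mathbb E\chi(S,s,k)\le\omega(|S|,s,k)$, where $\omega$ is defined by (5.8) and (5.9) with equality, after these replacements. Put $r(s,k)=\sum_{\ell\le n}\omega(\ell,s,k)$.

**2. The estimate to be proved.** Put
$$\delta_X=u^3N^34^{-h_X},\qquad\delta=\delta_B=u^34^{-u},\qquad\Theta=\Lambda_X/\theta_X,\qquad\rho(s)=\delta_XN^{-3/2}s^{-1/2}\bar s^{\,-7}.$$
Since $\delta_A=N^{-1000}\delta$, we have $\Theta^3\delta_X\le C\delta$ on both sides. Also $h_A\le Cu\log N$. Directly from the definitions,
$$\sum_s(N+s)\rho(s)\le C\delta,\qquad\Theta\sum_sQ(s)\rho(s)\le C\delta h_A/N,\tag{5.10}$$
$$\rho(s)\ge\delta_XN^{-2}\bar s^{\,-8},\qquad\rho(s')\le(s/s')^8\rho(s)\quad(s'\le s).\tag{5.11}$$
We prove by induction on $s$ that
$$r(s,k)\le\frac{\rho(s)}{N2^s}\,k^{-2}e^{-k/\bar s}.\tag{5.12}$$
Below, $o(1)$ denotes a quantity that tends to $0$ as $u\to\infty$, uniformly in $N,n,s,k$.

**3. Size one.** We show that each term of (5.9) contributes $o(1)$ to $N2^sr(s,1)/\rho(s)$.

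*Gaps.* For $s>s_0$, the total probability of the gaps of level $s$ is at most $C4^{-h_X}2^{-s-s/N}$. By (5.11), they contribute at most $Cu^{-3}$. For $s=s_0$, the total probability is at most $4^{-h_X}$, and the contribution is at most $Ch_As_0^8u^{-3}N^{-1/2}\le C/u$.

For the other two terms, the selection factor summed over the lengths $\ell=|S|$ is at most $Ch_A^22^{-s}$. For a level $s'$, write $\xi=\ell/V(s')$. Since $2^s\le2K\ell$ and $h_A\le2^{s'}$, we have
$$\bar s\le3\bar s'+(\log\xi)/N.\tag{5.13}$$

*Poor segments.* Here $\xi\ge\frac13$, so $\bar s\le10\xi\bar s'$. By (5.2), a type of level $s'$, size $k'$ and width $w$ has $\ell/w\ge C_1\xi h_A\bar s'k'$; this also holds for $k'=1$. Sum the bound of Lemma 5.7(ii) over types using (5.3), and then over the at most $s$ levels $s'$. If $C_1$ is large, the probability of being poor is at most $s2^{-3h_A\bar s}$. Since $\rho(s)\ge N4^{-h_A}\bar s^{\,-8}$, the contribution is at most $Ch_A^2s\bar s^{\,8}2^{-h_A\bar s}=o(1)$.

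*Towers.* Each of the fifty intervals has at most $C\log N$ possible levels $s'$. By (5.13), these satisfy $\bar s\le4\bar s'$. By induction,
$$V(s')\sum_{k'}r(s',k')\le C\delta h_AN^{-5/2}\bar s^{\,-4}.$$
The first interval has at most $N^{10}V(s')$ positions, and each later one has at most $3N^{2.1}V(s')$. So the sum over towers is at most
$$N^8\bigl(C\delta h_AN^{-0.4}(\log N)\,\bar s^{\,-4}\bigr)^{50}.$$
By (5.11), its contribution is at most $Cu^{52}\delta^{49}=o(1)$.

**4. Size at least two.** At the cost of a factor $2$, assume $s_1\ge s_2$. Put $j=s-s_1$, $\lambda=1+k/\bar s^{\,2}$ and $Z=2N\Theta Q(s_2)$. By induction and (5.10), the sum over $\mathcal F$ is at most
$$\exp\Bigl(\frac{2d}v\sum_{s'<s}\sum_{k'}\Lambda_XV(s')r(s',k')\Bigr)\le e^{\theta_Xd/(2Nv)}.$$
Moreover, $\sum_{k_1+k_2=k}k_1^{-2}k_2^{-2}\le Ck^{-2}$ and
$$e^{-k_1/\bar s_1-k_2/\bar s_2}\le e^{-k/\bar s}\,e^{-(\lambda-1)j/N}.$$
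So the ratio of the left side of (5.12) to the right side is at most
$$\frac C{N\rho(s)}\sum_{s_1,s_2,d}\rho(s_1)\rho(s_2)\,2^{s-s_1-s_2}\,e^{-(\lambda-1)j/N}\,e^{-d/(Z2^{s_2})},\tag{5.14}$$
summed over the triples that can produce level $s$ and size $k$.

Minimality in (5.2) gives $2^s<4K\max(a,\lambda w)$, so one of the following three cases occurs. In the first two, $\lambda\le1+k\le3\cdot2^{s_1}$ implies $s\le4s_1$, and hence $\rho(s_1)\le C\rho(s)$.

*Case $2^s<4K\lambda2^{s_1+s_2}/m$.* By (5.1), there are at most $CN\lambda2^{s_1+s_2-s}$ values of $d$. Also $1\le j\le s_2+\log(4K\lambda)$. The sum of $\lambda e^{-(\lambda-1)j/N}$ over these $j$ is at most $Cs_2$ if $\lambda\le2$, and at most $2N$ otherwise. So this case contributes at most
$$C\sum_{s_2}(N+s_2)\rho(s_2)\le C\delta.$$

*Case $2^s<4K\lambda2^{s_1}$.* Now $K\lambda\le2^j<4K\lambda$, so $j$ takes two values and $j\ge\log\lambda$. Considering $\lambda\le\sqrt N$ and $\lambda>\sqrt N$ separately gives
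$$\lambda e^{-(\lambda-1)j/N}\le CN/\log N.$$
The sum over $d$ is at most $CZ2^{s_2}$. So this case contributes at most
$$\frac{CN}{\log N}\,\Theta\sum_{s_2}Q(s_2)\rho(s_2)\le Cu\delta.$$

*Case $2^s<4Ka$.* Now $2^s/(4K)<d\le2^s$. Sum over $d$ and over $s_1\ge s_2$, and put $i=s-s_2$. This case contributes at most
$$\frac C{N\rho(s)}\sum_{s_2<s}\rho(s_2)^2\,4^ie^{-c2^i/Z}.$$
We have $4^ie^{-c2^i/Z}\le CZ^{2.1}2^{-i/10}$ and $\rho(s_2)\le(1+i)^8\rho(s)$. Also
$$\rho(s_2)Z^{2.1}/N\le C\delta h_A^3N^{-0.4}\le Cu^3\delta.$$
So the contribution is at most $Cu^3\delta$.

All three contributions are $o(1)$. This proves (5.12) for $u\ge u_0$.

**5. The endpoints.** By (5.12) and (5.10), the probability that some member of the final scheme has $\|\Gamma\|>\eta^4\operatorname{dist}(\Gamma,\{0,n\})/N$ is at most
$$C\sum_{s,k}N\Lambda_XV(s)r(s,k)\le C\delta h_A/N.$$
If there is no such member, (S1) shows that $0$ and $n$ are $2\eta^4$-clean, so $[0,n]$ is good. Conditioning on $n\in X$ costs a factor $2$. ∎

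### 5.3. The construction

It remains to prove Proposition 5.5, which is deterministic. Consider a pair $(I_A,I_B)$ of fair intervals with fixed schemes, and use coordinates in which $I_X=[0,n_X]$. Let $\mu_X$ be the measure that spreads the load of each member uniformly over that member. Put
$$\Phi(x,y)=\frac{x+y}N-10\mu_A[0,x]-10\mu_B[0,y].$$
Call the pair *admissible* if $|n_B-n_A|\le\Phi(n_A,n_B)$. The lengths of an admissible pair differ by a factor of at most $1+3/N$. Conversely, fairness bounds the total load by $\eta(n_A+n_B)/N$, so a pair of fair intervals is admissible whenever
$$|n_B-n_A|\le(n_A+n_B)/(2N).\tag{5.15}$$
By (5.1), Proposition 5.5 therefore follows from the next statement.

**Theorem 5.8.** *Every admissible pair is matchable.*

The proof is by induction on $n_A+n_B$. If there are no members, the linear map is a matching by (S0). From now on, fix an admissible pair and assume the theorem for all shorter pairs.

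A member $\Gamma$ can then be matched with any hole of its type in the other interval. For a gap type, use translations on the two end pieces of length $h_X$ and a linear map between them. For a block type, use (5.15) and the induction hypothesis. For a compound type, concatenate such matchings.

Call a real point $(x,y)\in I_A\times I_B$ *feasible* if
$$|y-x|\le\Phi(x,y),\qquad|(n_B-y)-(n_A-x)|\le\Phi(n_A,n_B)-\Phi(x,y).$$
Let $\kappa=(n_B-n_A)/\Phi(n_A,n_B)\in[-1,1]$, and call the set $\{y-x=\kappa\Phi(x,y)\}$ the *diagonal*. Fairness gives $0\le\Phi\le\Phi(n_A,n_B)$, so diagonal points are feasible. By the intermediate value theorem, each point of either interval is a coordinate of some diagonal point.

If $I_A$ has members, fix a heaviest one $\Gamma^*$, of level $s^*$. We shall repeatedly pass to a subpair containing $\Gamma^*$, and we may *reduce* the load of $\Gamma^*$, but never below $V(s^*)$. Cleanliness, fairness and $\Phi$ refer to the current loads. Lightness and (S1)–(S3) refer to the original loads. A reduction preserves admissibility and feasibility, and Lemma 5.6 still applies, since loads still exceed lengths.

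**Lemma 5.9.** *Let $\Gamma$ be a member on side $X$ of the current admissible pair, with current load $L$ and midpoint $x$. Let $y$ be a point on side $X'$ that together with $x$ gives a feasible point. Suppose that, for all $t\ge0$:*

*(a) the other members on side $X$ within distance $t$ of $\Gamma$ have total load at most $8\eta^4t/N$;*

*(b) the members on side $X'$ within distance $t$ of $y$ have total load at most $3\eta^4(L+t)/N$.*

*Then the pair can be cut into three consecutive pairs. The outer two are admissible, and their new endpoints are $\eta^3$-clean. The middle one is matchable, contains $\Gamma$, and lies within $L$ of $x$ and within $3L$ of $y$. It avoids $\Gamma^*$ unless $\Gamma=\Gamma^*$.*

*Proof.* By fairness and feasibility, $x$ and $y$ are at distance at least $NL$ from the endpoints of their intervals. By (b), no member meets both $[y-3L,y-L]$ and $[y+L,y+3L]$. So one of these contains an interval $J$ with $|J|\ge L$ that avoids $\Gamma^*$. By (b) again, $J$ is light.

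Let $\Gamma$ have type $\tau$ and width $w$. By (S2), $J$ contains at least $c_1|J|/w$ disjoint sites for $\tau$. By Lemma 5.6 with $\alpha=12\eta^4$, at most $360\eta|J|$ integers of $J$ are not $\eta^3$-clean. As $\eta$ is small compared with $c_1$, we can fix a site that contains at most $w/4$ of them.

Each pad of this site adjoins an end of a hole. That end corresponds to an end of $\Gamma$ or, if $\tau$ is split, possibly to an end of the good middle segment $G$ of $\Gamma$. For each pad choose $t\in\{1,\dots,w\}$, and cut at distance $t$ from both corresponding ends, in the direction of the pad. We require that:

- the cut in the pad is $\eta^3$-clean for the scheme on side $X'$;
- the cut in the pad is $\eta$-clean for the pad's own scheme;
- the cut on side $X$ is $\eta^3$-clean for the members other than $\Gamma$ or, if it lies in $G$, is $\eta$-clean for the scheme of $G$.

Each requirement excludes at most $w/4$ values of $t$. For the first this is the choice of site. For the others it follows from Lemma 5.6, using goodness and (a). So such cuts exist.

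For each pad, the two intervals of length $t$ are fair, hence matchable by (5.15) and induction. The cluster $\Gamma$, or each of its two constituents if $\tau$ is split, is matchable with its hole. If $\tau$ is split, there remain the two intervals between the inner cuts. They are fair, their lengths are at least $a-2w\ge3a/4$, and these lengths differ by at most $a/(4N)$. So they are matchable too. Thus the pair between the outer cuts is matchable.

Let $x_1,y_1$ be the left outer cuts, and write the coordinate on side $X$ first. Then $|x_1-x|\le L$ and $|y_1-y|\le3L$. Half the load of $\Gamma$ lies in $[x_1,x]$, so by (b)
$$\Phi(x_1,y_1)\ge\Phi(x,y)+5L-\frac{4L}N-\frac{120\eta^4L}N\ge|y-x|+4L\ge|y_1-x_1|.$$
So the left pair is admissible. The right pair is treated in the same way. ∎

*Proof of Theorem 5.8.* Suppose first that $I_A$ has no members. Apply Lemma 5.9 to a heaviest member of $I_B$ and a diagonal point; condition (a) follows from (S1). The outer pairs are matchable by induction.

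Otherwise, write $U$ for the current load of $\Gamma^*$ and $x^*$ for its midpoint. By (S1),
$$\text{the other members within distance }t\text{ of }\Gamma^*\text{ have total load at most }2t/N^3.\tag{5.16}$$
We repeat the following step. Choose $y$ with $(x^*,y)$ on the diagonal of the current pair. There are two cases.

**Case 1.** Every member $\Gamma$ on side $B$ satisfies $\|\Gamma\|\le\eta^4(U+\operatorname{dist}(\Gamma,y))/N$. Then Lemma 5.9 applies to $\Gamma^*$: condition (a) follows from (5.16), and (b) follows from (S1). The outer pairs are matchable by induction, and we stop.

**Case 2.** Otherwise, let $\Gamma$ be a member on side $B$ that maximizes $\|\Gamma\|-\eta^4\operatorname{dist}(\Gamma,y)/N$. Its load $L$ satisfies
$$L>\eta^4(U+\operatorname{dist}(\Gamma,y))/N.\tag{5.17}$$
Let $\Gamma'$ be another member on side $B$, at distance $d$ from $\Gamma$. By (S1), $\min(L,\|\Gamma'\|)\le\eta^4d/N$. By maximality, $\|\Gamma'\|\le L+\eta^4(d+L)/N$. Together these give $\|\Gamma'\|\le3\eta^4d/N$. Applying (S1) on each side of $\Gamma$ now proves (a).

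Let $y'$ be the midpoint of $\Gamma$, and choose $z$ with $(z,y')$ on the diagonal. Put $\Delta_A=|z-x^*|$ and $\Delta_B=|y'-y|$. Subtracting the two diagonal equations, and using (a) and (5.16), gives
$$\Delta_A\le\Delta_B+11(\Delta_A+\Delta_B)/N+10(U+L).$$
With (5.17), this shows that $\zeta:=\operatorname{dist}(z,\Gamma^*)+L$ is at most $CNL$.

Replace $U$ by $\min(U,\eta^4\zeta/N)$. Now (b) holds at $z$. Indeed, if $\Gamma^*$ is within distance $t$ of $z$, its load is at most $\eta^4(t+L)/N$. By (5.16), the other members within that distance have total load at most $2(t+\zeta)/N^3\le\eta^4(t+L)/N$.

Apply Lemma 5.9 to $\Gamma$. The middle pair is matchable, and by induction so is the outer pair that does not contain $\Gamma^*$. Retain the other outer pair, and repeat the step.

Each occurrence of Case 2 removes a member on side $B$. So the process ends in Case 1 and proves the theorem, provided that $U$ never has to fall below $V(s^*)$. Suppose that it does. We shall find a tower in a light interval.

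Let $U_0=N^{200}V(s^*)$ be the original load of $\Gamma^*$, and put $\zeta_0=NU_0/\eta^4$. Number the steps that strictly reduce $U$ as $1,2,\dots$. Write $\Gamma_i,L_i,\zeta_i$ for the data of step $i$, after which the load is $\eta^4\zeta_i/N$. By (5.17),
$$\zeta_{i-1}>\zeta_i\ge L_i>\eta^8N^{-2}\zeta_{i-1}.\tag{5.18}$$
By assumption, $\zeta_i$ eventually falls below $N^{-200}\zeta_0$. Let $p$ be the first index with $\zeta_p\le\zeta_0/N$, and let $q$ be the first with $\zeta_q\le\zeta_p/N$. By (5.18),
$$L_q\ge N^{-4}\zeta_p,\qquad\zeta_i\ge L_i\ge N^{-120}\zeta_0\quad(i\le q+49).\tag{5.19}$$
In particular, all steps up to step $q+49$ can be carried out.

Let $(e_i,f_i)$ be the new pair of endpoints retained at step $i$. Then $e_i$ is within $3\zeta_i$ of $\Gamma^*$, whose length is at most $\zeta_i$, and $\Gamma_i$ lies within $2\zeta_i$ of $f_i$. The stretch between any two pairs of corresponding endpoints consists of admissible or matchable pairs. So its lengths on the two sides differ by a factor of at most $2$. For $i<i'$ we obtain $|e_i-e_{i'}|\le7\zeta_i$ and $|f_i-f_{i'}|\le14\zeta_i$. Hence
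$$\operatorname{dist}(\Gamma_i,\Gamma_{i+1})\le18\zeta_i\le N^{2.1}L_{i+1},\tag{5.20}$$
and $\Gamma_q,\dots,\Gamma_{q+49}$ lie within $16\zeta_q$ of $f_q$.

Let $t$ be the distance from $f_q$ to the nearer endpoint of the $B$-interval retained at step $p$. By fairness, the endpoints of the $A$-interval retained at that step are at distance at least $\eta^3\zeta_p$ from $\Gamma^*$. Therefore
$$\eta^3\zeta_p/4\le t\le14\zeta_p.$$
For the same reason, the original endpoints of $I_B$ are at distance at least $\eta^3\zeta_0/4>t$ from $f_q$. So the nearer endpoint was created by Lemma 5.9, and it is $\eta^3$-clean. It follows that $J=[f_q-t,f_q+t]$ is light.

The clusters $\Gamma_q,\dots,\Gamma_{q+49}$ lie in the middle third of $J$. By (5.19) and (5.20), they form a tower. This contradicts (S3), which proves Theorem 5.8 and hence Theorem 3.2. ∎
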